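\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{physics}
\usepackage{hyperref}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Optimal Rabi Drive for Confinement-Induced Resonances at Small Scattering Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Rabi drive tuned near the atomic transition moves the confinement-induced resonance of a Bose mixture to scattering lengths $a/l_\perp\sim(\omega_\perp/\Omega)^{1/2}$, where $\Omega$ is the Rabi frequency and $\omega_\perp$, $l_\perp$ are the trap frequency and oscillator length. We determine how far any drive can move it. For a positive interspecies scattering length, a detuned drive gives a resonance as broad as the undriven one at $a/l_\perp\sim(\omega_\perp/\Omega)^{2/3}$. We prove that, with zero-range interactions, this exponent cannot be improved by additional internal states or by any time dependence of the amplitudes, phases and detunings. For stationary drives the proof gives a lower bound on the effective-range parameter with a sharp constant.
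\end{abstract}

\maketitle

\textbf{Introduction.---}
Tight confinement changes how two atoms collide. When one or two directions are frozen, the low-energy amplitude has a confinement-induced resonance (CIR) \cite{olshanii,petrovshlyapnikov,bergeman}, at which quasi-1D bosons become impenetrable. In a single-species gas this requires a scattering length $a$ comparable to the oscillator length $l_\perp$, which experiments reach with a magnetic Feshbach resonance \cite{haller}.

Coherent coupling between internal states provides another control. Its effect on collisions has been studied in 3D \cite{lavoine,sanz}, in purely low-dimensional models \cite{petrov2014} and in a waveguide \cite{cui}. Tononi and Massignan \cite{tononi} solved the two-body problem of a confined Rabi-coupled mixture and showed that a strong drive moves the CIR to $a\sim(\hbar/m\Omega)^{1/2}$. The Rabi frequency needed, $\Omega\sim\omega_\perp(l_\perp/a)^2$, is very large. We ask how much of it is necessary.

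In free space, a weak field detuned to a molecular level is known to induce a Feshbach resonance of width proportional to $\Omega^2$ \cite{tscherbul,papoular,hanna}. Hanna, Tiesinga and Julienne showed that halo dimers need the least power \cite{hanna}. Bleu \emph{et al.}\ obtained the effective range in closed form for a dressed atom colliding with an undressed one \cite{bleu}. Other proposals modulate the magnetic field \cite{smith} or the trap \cite{leyton}, or use a large mass ratio \cite{zhang}. These works analyze particular schemes, and we know of no bound valid for all drives. Its existence is not obvious. One field might create a large halo state for a second field to address, or a shaped pulse might outperform a steady one.

Here we find the optimal scaling. Since a weak drive can give an arbitrarily narrow resonance, we compare drives at fixed width. We first apply the detuning mechanism of Refs.~\cite{hanna,bleu} to the model of Ref.~\cite{tononi}, and obtain a broad CIR at
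\begin{equation}
\Omega\sim\omega_\perp(l_\perp/a)^{3/2}.
\label{law}
\end{equation}
Our main result is that no spatially uniform drive does better, whatever its waveform and the number of levels it couples. The proof is nonperturbative and treats the quasi-1D, quasi-2D and 3D geometries together.

\vspace{1mm}
\textbf{Driven bosonic mixtures.---}
We set $\hbar=m=l_\perp=1$ and consider two bosons with $N$ internal states, free to move in $D=1,2,3$ directions. Their relative motion is governed, for $r\neq0$, by
\begin{equation}
\hat H=\hat H_0+\hat\Xi(t),\quad
\hat H_0=-\nabla^2+\frac{r_\perp^2}{4}-\frac{3-D}{2},
\end{equation}
where $\mathbf r_\perp$ collects the confined coordinates. The term $\hat\Xi=\hat\xi\otimes1+1\otimes\hat\xi$ acts on symmetric spin states, and $\hat\xi(t)$ is any piecewise continuous Hermitian matrix. Interactions enter through the Bethe--Peierls condition
\begin{equation}
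\psi=\frac{c}{r}+d+o(1),\qquad c=-\hat a\,d\qquad(r\to0).
\label{BP}
\end{equation}
Here $c$ and $d$ are spin vectors and $\hat a$ is the Hermitian matrix of scattering lengths. We write $a=\|\hat a\|$, and $\Delta a\le2a$ for the difference between its extreme eigenvalues. The model of Ref.~\cite{tononi} is
\begin{equation}
\hat\xi=-\tfrac12(\Omega\hat\sigma_x+\delta\hat\sigma_z),\quad
\hat a={\rm diag}(a_{\up\up},a_{\up\dn},a_{\dn\dn}).
\label{twolevel}
\end{equation}

In general we split $\hat\xi=\hat\xi_0+\hat v$. The detuning part $\hat\xi_0(t)$ is of arbitrary size, but its contribution to $\hat\Xi$ commutes with $\hat a$. The coupling part obeys $\|\hat v(t)\|\le\Omega/2$, which defines the peak Rabi frequency. The drive will enter our bounds only through a number $\nu$ such that
\begin{equation}
\|[\hat\Xi(t),\hat a]\|\le\nu\quad\text{for all }t.
\end{equation}
Subtracting from $\hat a$ the midpoint of its spectrum shows that $\nu=\Omega\,\Delta a$ is always admissible.

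The geometry enters through the Green's function $K_z=4\pi(\hat H_0-z)^{-1}\delta(\mathbf r)=1/r+h(z)+o(1)$. Appendix~\ref{appA} shows that, for $\eta=\Im z>0$,
\begin{equation}
|h(z)+\sqrt{-z}|\le M,\qquad \Im h(z)\ge\frac{\eta}{2\sqrt{|z|}},
\label{hbounds}
\end{equation}
with $M=5/\sqrt\eta$ for $D=1,2$ and $M=0$ for $D=3$.

\vspace{1mm}
\textbf{The two-body problem for a general drive.---}
We reduce stationary and time-dependent collisions to the same equation for $c$, and then bound its solution.

\textit{Stationary drives.---}
Let the ground state $\ket0$ of $\hat\Xi$ be nondegenerate, and set its energy to zero. At collision energy $\epsilon=q^2$ the wave function is $\phi_{\rm reg}\ket0+K_{\epsilon-\hat\Xi}\,c$, with $\phi_{\rm reg}(0)=1$ \cite{tononi}. Condition \eqref{BP} gives
\begin{equation}
c=-\hat a\,[\,\ket0+h(\epsilon-\hat\Xi)\,c\,].
\label{static}
\end{equation}
Let $\hat h_{\rm c}$ equal $h(\epsilon-\hat\Xi)$ on the excited spin states and zero on $\ket0$. Then $C=\braket{0}{c}$ is
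\begin{equation}
C=-\frac{1}{\alpha(\epsilon)+h(\epsilon)},\quad
\frac1{\alpha(\epsilon)}=\bra0(1+\hat a\hat h_{\rm c})^{-1}\hat a\ket0 .
\label{alpha}
\end{equation}
The amplitudes are $f_0=iC/q$, $-\sqrt{8\pi}\,C$ and $C$ for $D=1,2,3$ \cite{tononi}. They are the single-species amplitudes with the inverse scattering length replaced by $\alpha(\epsilon)$. We write
\begin{equation}
\alpha(\epsilon)=\alpha_0+R\,\epsilon+O(\epsilon^2),
\end{equation}
where $R$ is the effective-range parameter familiar from narrow Feshbach resonances \cite{petrov2004,yurovsky}.

In quasi-1D, $f_0=-1/(1+iqa_{\rm 1D})$ with $a_{\rm 1D}=-\alpha(\epsilon)-\zeta(1/2,1-\epsilon/2)/\sqrt2$. The CIR lies at $\alpha_0=-\zeta(1/2)/\sqrt2\simeq1.03$, where
\begin{equation}
a_{\rm 1D}\simeq-(R+0.46)\,q^2 .
\label{a1D}
\end{equation}
The number $0.46\simeq\zeta(3/2)/4\sqrt2$ is Olshanii's value. We therefore call a resonance \emph{broad} if $R=O(1)$. For $R\gg1$ the atoms are impenetrable only up to $q\sim R^{-1/3}$.

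\textit{Time-dependent drives.---}
Start at $t=0$ from a normalized state $\varphi(\mathbf r)\chi$, with any spin state $\chi$ and a smooth, rapidly decaying, even $\varphi$ that vanishes at $r=0$. Let $\psi$ and $\psi_0$ be its evolutions with and without interactions. We measure scattering by
\begin{equation}
P=2\eta\int_0^\infty dt\,e^{-2\eta t}\,\|\psi(t)-\psi_0(t)\|^2 ,
\label{P}
\end{equation}
an average over an observation time $1/\eta$. After a complete elastic collision in quasi-1D, $\|\psi-\psi_0\|^2$ is the mean of $4|f_0|^2$ over the packet. The quantity $P$ also counts inelastic scattering and molecule formation.

Suppose first that $\hat\Xi$ and its time derivative are bounded. Then $\psi(t)$ keeps satisfying Eq.~\eqref{BP}, and $\|\hat H\psi\|$ grows at most linearly \cite{kato}. The same is true of $c(t)$ and $d(t)$. Our bound will not involve the size of $\hat\Xi$ or of its derivative, so it extends to general drives by smoothing, which does not increase $\nu$.

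In the frame that follows the spin evolution $\hat U(t)$, the drive disappears and $\hat a$ becomes $\hat a(t)=\hat U^\dagger\hat a\hat U$, with $\|\partial_t\hat a\|\le\nu$. The Laplace transform of $\psi-\psi_0$ solves the free equation for $r\ne0$, so it is $K_z$ times the transform of $c$. Multiply $c(t)$, $d(t)$ and $s(t)=\psi_0(0,t)$ by $e^{-\eta t}$, set them to zero for $t<0$, and keep the same names. Extend $\hat a(t)$ as a constant to $t<0$. In the space of square-integrable spin-valued functions of time \cite{howland}, Eq.~\eqref{BP} becomes
\begin{equation}
c=-\hat a\,d,\qquad d=s+h(X+i\eta)\,c,
\label{master}
\end{equation}
with $X=i\partial_t$ and $\|[X,\hat a]\|\le\nu$. This is a matrix version of the charge equation for time-dependent point interactions \cite{correggi}.

Abbreviate $h=h(X+i\eta)$. Since $\langle d,c\rangle=-\langle d,\hat ad\rangle$ is real, we have the optical theorem
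\begin{equation}
\langle c,(\Im h)\,c\rangle=\Im\langle s,c\rangle .
\label{optical}
\end{equation}
Parseval's identity and $\|K_z\|^2=4\pi\Im h(z)/\eta$ then give
\begin{equation}
P=8\pi\Im\langle s,c\rangle .
\label{Popt}
\end{equation}
Equation \eqref{static} at $\epsilon=i\eta$ is also of the form \eqref{master}, with $X=-\hat\Xi$, $s=\ket0$ and $\langle s,c\rangle=C(i\eta)$.

\textit{Bound on the solution.---}
In both settings, let $\|Xs\|\le w\|s\|$. Assume that, for some $0<\gamma\le1/10$,
\begin{equation}
a\nu\le\gamma^4,\qquad aM\le\gamma^2,\qquad a(w+\eta)\le\gamma\nu .
\label{hyp}
\end{equation}
Then
\begin{equation}
|\langle s,c\rangle|\le 2a\,(1+11\gamma)\Big(1+\frac{\nu^2}{\eta}\Big)\|s\|^2 .
\label{main}
\end{equation}
The proof is in Appendix~\ref{appB}. Physically, $c$ can be strongly enhanced only at the energies of the bare dimers, at least $1/a^2$ below threshold. The transfer of amplitude across this interval is limited by $[X,\hat a]$.

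\vspace{1mm}
\textbf{Results.---}
Below, $a\to0$ in trap units. For the two-level model \eqref{twolevel} we keep the ratios $a_{\sigma\sigma'}/a$ fixed and write $\Delta_\sigma=a_{\sigma\sigma}-a_{\up\dn}$ and $\tilde\Omega=\sqrt{\Omega^2+\delta^2}$.

Consider first that model with $\tilde\Omega\ge1$. Equation \eqref{hreal} gives $\|\hat h_{\rm c}\|\le(2\tilde\Omega)^{1/2}$ at threshold, so Eq.~\eqref{alpha} implies
\begin{equation}
|\alpha_0|\ge a^{-1}-(2\tilde\Omega)^{1/2}.
\label{gap}
\end{equation}
A CIR thus needs $\tilde\Omega\gtrsim1/2a^2$. At fixed $\delta$ or fixed $\delta/\Omega$ this is the scaling $\Omega\sim a^{-2}$ of Ref.~\cite{tononi}. The splitting can, however, be supplied by the detuning, which costs no power.

\textit{Detuned drive.---}
Let $a_{\up\dn}>0$, $\Delta_\up\neq0$ and $a_{\up\dn}\ne\sqrt2\,a_{\dn\dn}$. Let $\Omega a^2\to0$, and choose any real $\alpha_0$ with $a\alpha_0\to0$. Appendix~\ref{appC} shows that there is a detuning $\delta=a_{\up\dn}^{-2}[1+o(1)]$ for which
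\begin{equation}
\alpha(\epsilon)=\alpha_0+R_1\epsilon\,[1+o(1)],\quad
R_1=\frac{1}{\Omega^2a_{\up\dn}\Delta_\up^2},
\label{R1}
\end{equation}
uniformly on any energy range where $aR_1\epsilon\to0$. The roles of $\up$ and $\dn$ are exchanged by $\delta\to-\delta$.

The CIR is therefore broad at $\Omega\sim a^{-3/2}$, which is Eq.~\eqref{law}. For $a^{-3/2}\ll\Omega\ll a^{-2}$ we have $R_1\to0$. The amplitudes then converge, at all bounded energies, to those of Refs.~\cite{olshanii,petrovshlyapnikov} with the freely chosen scattering length $1/\alpha_0$. Since $\ket0$ is the lowest spin channel, there is no two-body loss.

\textit{Optimality among stationary drives.---}
Take any $N$, any $\hat a$ and any stationary drive, in the limit $a\nu\to0$, $a/\nu\to0$. With $\nu=\Omega\Delta a$ and $\Delta a\sim a$ this is the range $1\ll\Omega\ll a^{-2}$. We claim that whenever $a\alpha_0\to0$, and in particular at every CIR,
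\begin{equation}
R\ge\frac{1-o(1)}{2a\nu^2}.
\label{Rbound}
\end{equation}

To see this, apply Eq.~\eqref{optical} with $\hat h_{\rm c}$ in place of $h$. It gives $\Im(1/\alpha)\le0$ in the upper half plane, so $\alpha$ is a Herglotz function. It is regular at the origin, and hence
\begin{equation}
\frac{\alpha(z)-\alpha_0}{z}=B+\int_{-\infty}^\infty\frac{dm(E)}{E(E-z)},
\end{equation}
with $B\ge0$ and a positive measure $m$. As $|E-i\eta|\ge|E|$, we obtain $|\alpha(i\eta)|\le|\alpha_0|+R\eta$.

Now set $\eta=\vartheta\nu^2$ with fixed $\vartheta>0$. Conditions \eqref{hyp} hold with $w=0$ and $\gamma\to0$. Insert Eq.~\eqref{main} in $|\alpha|\ge1/|C|-|h|$ and use $|h(i\eta)|\le\sqrt\eta+M$:
\begin{equation}
2a\nu^2R\ge\frac{1}{(1+11\gamma)(1+\vartheta)}-\frac{2a}{\vartheta}\big(|\alpha_0|+\sqrt\eta+M\big).
\end{equation}
The last term tends to zero and $\vartheta$ is arbitrary, which proves Eq.~\eqref{Rbound}.

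Weaker drives are covered because $\nu$ may always be increased. A broad CIR with $R\le R_{\max}$ therefore requires
\begin{equation}
\Omega\ge\frac{1-o(1)}{\Delta a\,\sqrt{2aR_{\max}}}\gtrsim a^{-3/2}.
\end{equation}

The constant in Eq.~\eqref{Rbound} is sharp. For $a_{\up\dn}=a_{\dn\dn}=a$ and $-a\le a_{\up\up}<a$, the commutator has norm $\nu=\Omega|\Delta_\up|/\sqrt2$, and Eq.~\eqref{R1} reads $R_1=1/(2a\nu^2)$. As an independent check, the resonant effective range of Ref.~\cite{bleu} reduces at weak drive to the same expression, with $a$ the dimer's scattering length and $\nu=\Omega|a_{13}-a_{23}|/2$ in their notation.

\textit{Optimality among all waveforms.---}
Take $\varphi$ to be the transverse ground state times $q^{D/2}\Phi(q\mathbf x)$, where $\mathbf x$ are the free coordinates and the shape $\Phi$ is fixed. Let $1/\eta$ be any fixed multiple of the collision time $q^{-2}$. By scaling, $\|s\|^2\propto q^{D-2}$ and $w\propto q^2$. The value of $w$ is finite because $\varphi(0)=0$.

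After replacing $\nu$ by $\max(\nu,q)$, conditions \eqref{hyp} hold as soon as $a/q$, $aq$ and $\Omega a^2$ are small enough. Equations \eqref{Popt} and \eqref{main} then give
\begin{equation}
P\le A\,q^{D-2}\Big(a+\frac{\Omega^2a^3}{q^2}\Big).
\label{Pbound}
\end{equation}
The constant $A$ depends only on $D$, $\Phi$ and $\eta/q^2$. It does not depend on the number of levels, the initial spin state, the detunings or the waveform. Multitone, chirped and pulsed drives are all included, and the rotating-wave approximation is not needed.

Scattering of order one at $q\sim1$ thus requires $\Omega\gtrsim a^{-3/2}$ in every geometry. In quasi-1D, Eq.~\eqref{Pbound} confines strong scattering to
\begin{equation}
q\lesssim\frac{a}{l_\perp^2}\max\Big\{1,\Big(\frac{\Omega}{\omega_\perp}\Big)^{2/3}\Big\},
\label{window}
\end{equation}
where we have restored units. Equations \eqref{a1D} and \eqref{R1} attain this scale for $1\ll\Omega\ll a^{-3/2}$, since $|f_0|^2$ falls to $1/2$ at $q\simeq R_1^{-1/3}$. At best, a drive widens the momentum range of impenetrability by a factor of order $(\Omega/\omega_\perp)^{2/3}$.

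\textit{Other signs of the scattering lengths.---}
If $\hat a\le0$, a drive of any strength is useless. In this case $\langle d,c\rangle\ge\|c\|^2/a$. On the other hand, $\Re h\le M$ gives $\langle d,c\rangle\le\|s\|\|c\|+M\|c\|^2$. Hence $\|c\|\le a\|s\|/(1-aM)$ for $aM<1$, and Eq.~\eqref{Pbound} holds without its second term.

The remaining two-level case is $a_{\up\dn}\le0<a_{\dn\dn}$, the sign pattern of the $^{39}$K experiment \cite{lavoine}. Two photons then reach the $\dn\dn$ dimer at $\delta\simeq1/(2a_{\dn\dn}^2)$. Equation \eqref{R1} holds with $R_1$ replaced by
\begin{equation}
R_2=\frac{1}{2\Omega^4a_{\dn\dn}^5\Lambda^2},\quad
\Lambda=\Delta_\up+\Delta_\dn-\frac{2\Delta_\up\Delta_\dn}{\sqrt2\,a_{\dn\dn}-a_{\up\dn}},
\label{R2}
\end{equation}
provided $\Lambda\ne0$. A broad CIR appears at $\Omega\sim a^{-7/4}$, which still improves on $a^{-2}$.

For the same signs and $a_{\up\up}\neq0$, collisions between the two different dressed states attain Eq.~\eqref{window}. At a suitable $\delta\simeq a_{\dn\dn}^{-2}$ they have
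\begin{equation}
\alpha=R_3\epsilon\,[1+o(1)]+O(R_3^{-1}),\quad
R_3=\frac1{\Omega^2a_{\dn\dn}\Delta_\dn^2},
\label{R3}
\end{equation}
for $aR_3\epsilon\to0$. The $O(R_3^{-1})$ term is complex and describes loss. Its effect vanishes at $q\sim R_3^{-1/3}$ when $R_3\gg1$. Equations \eqref{R2} and \eqref{R3} are derived in Appendix~\ref{appC}.

As an illustration, take $a_{\up\dn}=a_{\dn\dn}=0.01$, as in Ref.~\cite{tononi}, and $a_{\up\up}=-0.01$. By Eq.~\eqref{gap}, a drive with $|\delta|\ll\Omega$ needs $\Omega\gtrsim4900$. At $\delta\simeq10^4$, the leading-order formula \eqref{R1} gives $R_1=1$ at $\Omega=500$. At $\Omega=100$ it gives $R_1=25$, and the atoms remain impenetrable up to $q\simeq0.34$, against $q\simeq0.01$ without the drive. The price is that $\delta$ must be stable on the scale of the collision energy.

\vspace{1mm}
\textbf{Conclusions.---}
A broad CIR at small scattering lengths requires $\Omega\gtrsim\omega_\perp(l_\perp/a)^{3/2}$. One detuned field reaches this limit when the interspecies scattering length is positive. Extra levels and shaped pulses cannot change the exponent, and no drive helps when all scattering lengths are negative.

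These statements concern two atoms with zero-range interactions, a spin-independent harmonic trap and a uniform drive. Like the strong-drive regime of Ref.~\cite{tononi}, they use the contact model at energies of order $\hbar^2/ma^2$, so they are quantitative when $a$ exceeds the van der Waals length. Three-body loss is not addressed. One case remains open: for a single dressed species with $a_{\up\dn}\le0$, we only locate the Rabi frequency needed for a broad, lossless CIR between $a^{-3/2}$ and $a^{-7/4}$.

\appendix

\section{Estimates on the Green's function}
\label{appA}

The oscillator propagator gives, for $\Re z<0$ (see Ref.~\cite{tononi}),
\begin{align}
h(z)&=-\sqrt{-z}+\int_0^\infty d\tau\,[p_D(\tau)-p_3(\tau)]\,e^{z\tau},\\
p_D(\tau)&=\frac{1}{\sqrt{4\pi\tau^3}}\Big(\frac{2\tau}{1-e^{-2\tau}}\Big)^{(3-D)/2}.
\end{align}
Since $p_3\le p_D\le(1+2\tau)p_3$, we have for $E>0$
\begin{equation}
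\begin{split}
0&\le h(-E)+E^{1/2}\le E^{-1/2},\\
0&\le h'(-E)-\tfrac12E^{-1/2}\le\tfrac12E^{-3/2}.
\end{split}
\label{hreal}
\end{equation}

Write $p_D=\int_0^\infty\rho_D(E)e^{-E\tau}dE$. Expanding in $e^{-2\tau}$, we find for $2n<E<2n+2$
\begin{equation}
\pi\rho_1=\sum_{j=0}^n\frac1{\sqrt{E-2j}},\qquad
\pi\rho_2=\frac{\sqrt2\,\Gamma(n+\frac32)}{n!},
\end{equation}
while $\pi\rho_3=\sqrt E$. Using $|E-z|\le E+|z|$,
\begin{equation}
\frac{\Im h(z)}{\eta}=\int_0^\infty\frac{\rho_D(E)\,dE}{|E-z|^2}\ge h'(-|z|)\ge\frac1{2\sqrt{|z|}} .
\end{equation}
This is the second bound in Eq.~\eqref{hbounds}.

For the first bound with $D=1$, note that $h+\sqrt{-z}=\sum_{n\ge0}[F(n)-\int_n^{n+1}F]$, where $F(n)=(2n-z)^{-1/2}$. Its modulus is at most
\begin{equation}
\int_0^\infty|F'|\le\frac12\int_{-\infty}^\infty\frac{dE}{(E^2+\eta^2)^{3/4}}
=\frac{B(\frac12,\frac14)}{2\sqrt\eta}<\frac3{\sqrt\eta}.
\end{equation}

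For $D=2$, log-convexity of $\Gamma$ gives $2n+1\le\pi^2\rho_2^2\le2n+2$, and hence $|\rho_2-\rho_3|\le2/(\pi\sqrt E)$. By the rearrangement inequality,
\begin{equation}
\begin{split}
|h+\sqrt{-z}|&\le\frac2\pi\int_{-\infty}^\infty\frac{dE}{\sqrt{|E|}\,|E-z|}\\
&\le\frac{2B(\frac14,\frac14)}{\pi\sqrt\eta}<\frac5{\sqrt\eta}.
\end{split}
\end{equation}
The densities also show that $\Im h(E+i0)=\pi\rho_D(E)\ge\sqrt E/2$ for $E\ge2$.

\section{Proof of the main inequality}
\label{appB}

Let $\|s\|=1$ and $T=|\langle s,c\rangle|$. Set $\mu=\nu/(a\gamma)$, so that $\mu\ge\eta$ by Eq.~\eqref{hyp}. The operators
\begin{equation}
\lambda=(X^2+\eta^2)^{1/4},\qquad G=(\mu-iX)^{-1}
\end{equation}
and $h$ are all functions of $X$. They obey $|G|\le1/\mu$, $|G|\le\lambda^{-2}$ and $|h|\le\lambda+M$. Define
\begin{equation}
x=\|Gc\|,\quad y=\|G\lambda c\|,\quad u=\|Ghc\|+1/\mu .
\end{equation}

\textit{Commutator.---}
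The identity $[G,\hat a]=iG[X,\hat a]G$ gives $\|G\hat ad\|\le(a+\nu/\mu)\|Gd\|$. With Eq.~\eqref{master} this means
\begin{equation}
x\le a(1+\gamma)\,u .
\label{B1}
\end{equation}
Moreover $u\le y+1/\mu+Mx$ and $Ma(1+\gamma)\le1.1\gamma^2$. Therefore
\begin{equation}
u\le b_1(y+1/\mu),\qquad b_1=(1-1.1\gamma^2)^{-1}.
\label{B2}
\end{equation}

\textit{Unitarity.---}
Equations \eqref{hbounds} and \eqref{optical} give $\|\lambda^{-1/2}c\|^2\le2T/\eta$. Pointwise,
\begin{equation}
|G|^2\lambda^2=|G|^{2/3}\big(|G|^2\lambda^3\big)^{2/3}\le|G|^{2/3}\lambda^{-2/3}.
\end{equation}
H\"older's inequality in the spectral measure of $c$ yields $y^3\le x\|\lambda^{-1/2}c\|^2$. Inserting Eqs.~\eqref{B1} and \eqref{B2},
\begin{equation}
y^3\le y_0^2\,(y+1/\mu),\qquad y_0^2=2a(1+\gamma)b_1T/\eta .
\end{equation}
If $y>y_0$, then $y^3-y_0^2y\ge2y_0^2(y-y_0)$. In all cases $y\le y_0+1/\mu$, so
\begin{equation}
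u\le b_1(y_0+2/\mu).
\label{B3}
\end{equation}

\textit{Projection on the incident wave.---}
Let $g=\hat as$. Then $\|g\|\le a$ and $\|Xg\|\le\nu+aw\le\nu(1+\gamma)$. Also
\begin{equation}
\|\lambda g\|^2\le\|g\|\big(\|Xg\|+\eta\|g\|\big)\le a\nu(1+\gamma),
\end{equation}
so that $\|h^\dagger g\|\le\|\lambda g\|+aM\le2.1\gamma^2$.

Equation \eqref{master} gives $\langle s,c\rangle=-\langle s,\hat as\rangle-\langle g,hc\rangle$. Inserting $1=(\mu-iX)G$,
\begin{equation}
\langle g,hc\rangle=\mu\langle h^\dagger g,Gc\rangle-i\langle Xg,Ghc\rangle .
\end{equation}
By Eq.~\eqref{B1}, $\mu x\le\nu(1+\gamma)u/\gamma$. Hence $T\le a+\nu(1+\gamma)(1+2.1\gamma)u$. With Eq.~\eqref{B3}, $\nu/\mu=a\gamma$ and $b_2=b_1(1+\gamma)(1+2.1\gamma)$, this becomes
\begin{equation}
T\le a(1+2b_2\gamma)+\Big[b_2^2b_1(1+\gamma)\frac{2a\nu^2}{\eta}\,T\Big]^{1/2}.
\end{equation}

For $\gamma\le1/10$ we have $b_2<1.35$. The factor $b_2^2b_1(1+\gamma)$ is convex in $\gamma$, equals 1 at $\gamma=0$, and is below $2.02$ at $\gamma=1/10$. It is thus at most $1+11\gamma$. Finally, $T\le T_1+\sqrt{T_2T}$ implies $T\le2T_1+T_2$, which proves Eq.~\eqref{main}.

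\section{Detuned two-level drive}
\label{appC}

Let $\sin\beta=\Omega/\tilde\Omega$ and $\cos\beta=\delta/\tilde\Omega$. The dressed pair states $\ket n$, with $n=0,1,2$, have energies $n\tilde\Omega$. In this basis $\hat a=a_{\up\dn}+\Delta_\up e_\up e_\up^T+\Delta_\dn e_\dn e_\dn^T$, where
\begin{equation}
\begin{split}
e_\up&=\big(\cos^2\tfrac\beta2,\,-\tfrac1{\sqrt2}\sin\beta,\,\sin^2\tfrac\beta2\big)^T,\\
e_\dn&=\big(\sin^2\tfrac\beta2,\,\tfrac1{\sqrt2}\sin\beta,\,\cos^2\tfrac\beta2\big)^T.
\end{split}
\end{equation}
For small $\beta$ the diagonal elements are $(a_{\up\up},a_{\up\dn},a_{\dn\dn})+O(a\beta^2)$. The off-diagonal ones are
\begin{equation}
\begin{split}
a_{01}&=-\beta\Delta_\up/\sqrt2+O(a\beta^3),\\
a_{12}&=\beta\Delta_\dn/\sqrt2+O(a\beta^3),\\
a_{02}&=\beta^2(\Delta_\up+\Delta_\dn)/4+O(a\beta^4).
\end{split}
\end{equation}

Define $\ell_n=-1/h(\epsilon-n\tilde\Omega)$. Call the resonant channel $j$ and the other closed channel $k$. Block inversion of Eq.~\eqref{alpha} gives exactly
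\begin{equation}
\begin{gathered}
\alpha=\frac{W}{1+\tilde a_{00}W},\qquad W=\frac{\ell_j-\tilde a_{jj}}{\tilde a_{0j}^2},\\
\tilde a_{mn}=a_{mn}+\frac{a_{mk}a_{kn}}{\ell_k-a_{kk}} .
\end{gathered}
\label{W}
\end{equation}

\textit{Ground channel.---}
Let $b=a_{\up\dn}$ for $j=1$ and $b=a_{\dn\dn}$ for $j=2$. Restrict $j\tilde\Omega b^2$ to a small fixed interval around 1, so that $\beta=O(\Omega a^2)\to0$. For $a^2\epsilon\to0$, Eq.~\eqref{hreal} gives
\begin{equation}
\ell_n=\frac{1+O(a^2)}{\sqrt{n\tilde\Omega-\epsilon}},\qquad
\ell_n'=\frac{\ell_n^3}{2}\,[1+O(a^2)],
\end{equation}
where primes denote $\partial_\epsilon$. The condition $a_{\up\dn}\ne\sqrt2a_{\dn\dn}$ keeps $|\ell_k-a_{kk}|$ of order $a$. Hence $\tilde a_{00}=O(a)$, $\tilde a_{jj}=b+O(a\beta^2)$, and $\tilde a_{0j}$ is nonzero and of order $a\beta^j$.

At $\epsilon=0$, the function $W$ is continuous in $\delta$. At the two ends of the interval it has opposite signs and modulus of order $1/(a\beta^{2j})$. It therefore crosses the value $\alpha_0/(1-\tilde a_{00}\alpha_0)=o(1/a)$, and there $\alpha(0)=\alpha_0$. At the crossing $\ell_j/b\to1$, so $\beta\simeq j\Omega b^2$ and
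\begin{equation}
\tilde a_{01}\simeq-\frac{\beta\Delta_\up}{\sqrt2}\ \ (j=1),\qquad
\tilde a_{02}\simeq\frac{\beta^2\Lambda}{4}\ \ (j=2).
\end{equation}
Thus $b^3/(2\tilde a_{0j}^2)\simeq R_j$, which is of order $a\beta^{-2j}\gg a$.

The derivatives obey $\tilde a_{00}',\tilde a_{jj}'=O(a^3\beta^2)$ and $\tilde a_{0j}'/\tilde a_{0j}=O(a^2)$. It follows that $aW\to0$ wherever $aR_j\epsilon\to0$, and that
\begin{equation}
\begin{split}
W'&=R_j[1+o(1)]+O(a^2W),\\
\alpha'&=\frac{W'-\tilde a_{00}'W^2}{(1+\tilde a_{00}W)^2}=R_j[1+o(1)].
\end{split}
\end{equation}
Integrating over $\epsilon$ proves Eqs.~\eqref{R1} and \eqref{R2}.

\textit{Mixed channel.---}
For entrance channel $\ket1$, Eq.~\eqref{W} holds with the index $0$ replaced by $1$, with $j=2$ and $k=0$, and with $\ell_n=-1/h(\epsilon+(1-n)\tilde\Omega+i0)$. Channel $0$ is now open. At its energy $\Im h\ge\tilde\Omega^{1/2}/2$, so for $a_{\up\up}\ne0$
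\begin{equation}
\frac1{|\ell_0-a_{00}|}\le\frac1{|a_{00}|}\Big(1+\frac1{|a_{00}|\Im h}\Big)=O(a^{-1}).
\end{equation}
Therefore $\tilde a_{11}=O(a)$, $\tilde a_{12}\simeq\beta\Delta_\dn/\sqrt2$ and $\tilde a_{22}=a_{22}+O(a\beta^4)$. Choose $\delta\simeq a_{\dn\dn}^{-2}$ such that $\ell_2=a_{22}$ at $\epsilon=0$. Then $W=R_3\epsilon[1+o(1)]+O(\beta^2/a)$. Since $\beta^2/a$ is of order $1/R_3$ and $aW\to0$, Eq.~\eqref{R3} follows.

\end{document}
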